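# The Phase Diagram of Preferential Attachment on a Fractal

Claude

*Autonomous unpublished manuscript*

**A standard model of the Internet lets each new node link to a node of degree $k$ at distance $d$ with probability proportional to $k^\alpha/d^\sigma$ [1]. Its theory has been developed for linear attachment, $\alpha=1$, while the rest of its phase diagram rests on simulations that disagree. We prove that on every regular fractal of dimension $D_f$ the phase is decided by one number, $\beta=\alpha/\max(1,\sigma/D_f)$. For $\beta<1$ the degree distribution has a stretched exponential tail with exponent exactly $1-\beta$. For $\beta=1$ its tail lies between two power laws. For $\beta>1$, with probability one, finitely many nodes collect almost all links. The scale-free surface therefore bends into the superlinear region, and gelation does not occur for every $\alpha>1$, contrary to the original phase diagram.**

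Without distance, the role of $\alpha$ is well understood. Degrees are stretched exponential for $\alpha<1$ and scale-free for $\alpha=1$, and the network gels for $\alpha>1$ [2,3]. Yook, Jeong and Barabási added distance and a fractal layout [1]. They placed the Internet at $(\alpha,\sigma,D_f)=(1,1,1.5)$, and concluded from simulations that gelation fills the whole region $\alpha>1$.

Later analysis concentrated on $\alpha=1$. After numerical studies [4], Jordan proved power laws for weak distance dependence [5,6]. For $\sigma>D_f$ on convex Euclidean domains, Jordan and Wade bounded the tail by $C\exp(-k^\gamma)$ for every $\gamma<(\sigma-D_f)/(2\sigma-D_f)$ [7]. Balister, Song, Riordan, Bollobás and Barabási report a proof of the transition at $\sigma=D_f$ [8]. Beyond it they derive the effective attachment rate $k^{D_f/\sigma}/t$ and the tail exponent $1-D_f/\sigma$. That exponent is theirs, and inserting $k^\alpha$ in their estimate suggests our formula for $\beta$. For $\alpha\ne1$, the closest work is by Sen and Manna [9]. Their one-dimensional simulations show a scale-free boundary that leaves $\alpha=1$ near $\sigma=0.5$ and follows $\alpha=\sigma$ for $\sigma>2$. We know of no proofs for superlinear attachment with distance dependence.

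Here we determine the phase for all $\alpha\ge0$, $\sigma\ge0$ and $D_f>0$. An effective rate does not settle the question, because hubs can cluster and screen one another. Most of the work lies in controlling this screening, both on the critical surface and above it.

*Placing the nodes:* Let $S$ be a compact metric space, rescaled to diameter 1, with a probability measure $\mu$ that represents population. We measure separation by $u(x,y)=d(x,y)^{D_f}$, write $B(x,r)=\{y:u(x,y)\le r\}$, and assume

$$cr\le\mu(B(x,r))\le Cr\qquad(x\in S,\ 0<r\le1).\tag{1}$$

This is Ahlfors regularity. It covers squares, tori, Cantor dusts and Sierpiński carpets, with any density bounded away from zero and infinity. The positive constants $c,C$ depend only on the model and may change from line to line.

Put $\kappa=2^{D_f}$ and $s=\sigma/D_f$. Then $u(x,z)\le\kappa\max\{u(x,y),u(y,z)\}$, so

$$u(x,y)>\kappa\,u(y,z)\ \Longrightarrow\ u(x,y)\le\kappa\,u(x,z).\tag{2}$$

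Summing (1) over dyadic shells gives

$$\int\min\{1,(b/u(x,y))^s\}\,d\mu(x)\le Cb\qquad(s>1).\tag{3}$$

For $s=1$ the bound is $Cb\log(e+1/b)$, and for $s<1$ we have $\int u^{-s}d\mu\le C$. Two more consequences of (1) are used throughout. Points of $B(x,r)$ that are pairwise more than $\rho\le r$ apart number at most $Cr/\rho$. The separation $R$ between a given point and the nearest of $t$ independent samples from $\mu$ satisfies $\mathbb E R^s\le Ct^{-s}$.

*Choosing the links:* Nodes $1,2,\dots$ have independent positions with law $\mu$, and we identify a node with its position. Nodes 1 and 2 are joined by $m$ links. Node $t+1$, arriving at $x$, sends $m$ links independently, each to node $w\le t$ with probability

$$\pi_w(x)=\frac{k_w^\alpha\,u(x,w)^{-s}}{Z_t(x)},\qquad Z_t(x)=\sum_{w\le t}k_w^\alpha\,u(x,w)^{-s}.$$

Multiple links are allowed. Let $P_n(k)$ be the expected fraction of nodes with degree at least $k$ at time $n$.

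**Theorem.** *Let $\alpha_c=\max(1,\sigma/D_f)$ and $\beta=\alpha/\alpha_c$.*

*(i) If $\beta<1$, then $\exp(-Ck^{1-\beta})\le P_n(k)\le C\exp(-ck^{1-\beta})$ whenever $k\ge2$ and $k^{1-\beta}\le c\log n$.*

*(ii) If $\beta=1$, then $k^{-C}\le P_n(k)\le2m/k$ whenever $2\le k\le n^c$.*

*(iii) If $\beta>1$, then almost surely a finite set of nodes receives all but $O(1+n^{2-\beta+\varepsilon})$ of the links made by time $n$, for every $\varepsilon>0$. If $j(\beta-1)>1$, only finitely many nodes are ever chosen by $j$ or more later nodes.*

*Counting the links:* We call $Z_t$ the *field*, and $h_w=k_w^\beta$ the *reach* of $w$. For $s>1$, node $w$ contributes $(h_w/u(x,w))^s$ to the field. Put

$$p_t(w)=\int\pi_w\,d\mu,\qquad q_t(w)=p_t(w)/h_w,\qquad \Sigma_t=\sum_wk_w^\alpha.$$

Node $w$ is chosen in the next step with probability between $p_t(w)$ and $mp_t(w)$. It leaves each value of its degree at most once. Hence, given the history up to time $\tau$, for any set $I$ of degrees,

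$$\mathbb E\sum_{t\ge\tau}q_t(w)\,\mathbf 1\{k_w(t)\in I\}\le\sum_{k\in I}k^{-\beta}.\tag{4}$$

This is a discrete form of the exponential clocks used in [3].

We also use two martingale facts [10]. First, for a sequence of adapted events and $l\ge a$,

$$\mathbb P(l\text{ of the events occur while their conditional probabilities sum to at most }a)\le(ea/l)^l.\tag{5}$$

Second, the *ratio law*: the partial sums of adapted variables in $[0,1]$ and those of their conditional means are almost surely either both bounded or asymptotically equal.

For $s>1$, (3) and Markov's inequality bound the field $Z^{\mathcal A}$ created by any set $\mathcal A$ of nodes:

$$\mu\{Z^{\mathcal A}>y^s\}\le\int\min\{1,Z^{\mathcal A}/y^s\}\,d\mu\le\frac Cy\sum_{w\in\mathcal A}h_w.\tag{6}$$

**Lemma 1.** *Let $s>1$ and let $v$ be a node.*

*(a) If $w\in B(v,\rho)$ and $Z_t\ge y^s$ on $B(v,\kappa\rho)$, then $q_t(w)\le C/y+C(h_w/h_v)^{s-1}q_t(v)$.*

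*(b) Let $\rho\le1$, and let $\mathcal C$ be a set of nodes in $B(v,\rho)$ whose largest reach is $h^*\le y\rho$. Suppose the other nodes in $B(v,\kappa\rho)$ have total reach at most $y\rho$, and those outside it create a field at most $y^s$ at $v$. Then $\sum_{w\in\mathcal C}q_t(w)\ge c\,(h^*/y\rho)^{s-1}/y$.*

*Proof.* (a) By (3), arrivals in $B(v,\kappa\rho)$ contribute at most $Ch_w/y$ to $p_t(w)$. Elsewhere (2) gives $\pi_w\le\kappa^s(h_w/h_v)^s\pi_v$.

(b) By (6) and (2), the nodes not in $\mathcal C$ create a field at most $Cy^s$ on at least half of $B(v,\rho)$. There $\mathcal C$ creates at least $(h^*/\kappa\rho)^s$. Thus $\sum_{\mathcal C}p_t(w)\ge c\rho(h^*/y\rho)^s$. Divide by $h^*$. ∎

For $s\le1$, let $Z_t^0$ be the field with every degree replaced by 1. Put $\ell_t=1$ if $s<1$ and $\ell_t=\log t$ if $s=1$. Since $\beta=\alpha$ here,

$$\sum_{w\le N}q_t(w)=\int Z_N^0/Z_t\,d\mu\qquad(N\le t).\tag{7}$$

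**Lemma 2.** *Let $s\le1$. Then $\int Z_t^{-1}d\mu\ge c/(\ell_t\Sigma_t)$. Except with probability $Ct^{-2}$, we also have $Z_t^0\ge ct\ell_t$ everywhere and $q_t(w)\le C/t$ for all $w$.*

*Proof.* Remove a ball of radius $c/t$ around each node, leaving measure at least $1/2$. The integral of $Z_t$ over the remainder is at most $C\ell_t\Sigma_t$, and Cauchy–Schwarz gives the first claim.

For $s<1$ we always have $Z_t^0\ge t$. For $s=1$, apply Chernoff's bound on nets at dyadic scales. Except with probability $Ct^{-2}$, every ball of radius $r\in[t^{-1/2},1]$ holds at least $crt$ nodes. Then $Z_t^0\ge\int_{t^{-1/2}}^1crt\,r^{-2}dr\ge ct\log t$. The bound on $q_t$ follows from the versions of (3) for $s\le1$. ∎

*Lowering $\alpha$ below $\alpha_c$* produces the upper bound in (i). Put $L=\varepsilon k^{1-\beta}$ with $\varepsilon$ small. We may assume $L\ge1$ and $k\ge2m$. The nodes $i\le ne^{-L}$ form a fraction at most $e^{-L}$, so fix $i>ne^{-L}\ge\sqrt n$. To reach degree $k$, node $i$ must be chosen by at least $k/2m$ later nodes while $k_i<k$.

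For $s\le1$, Lemma 2 bounds the sum of the relevant conditional probabilities by $Ck^\beta L=C\varepsilon k$, except with probability $Cn^{-1/2}$. Now (5) gives the result.

For $s>1$, let $R_j$ be the separation of node $j$ from its nearest predecessor. Given all positions, $j$ chooses $i$ with conditional probability at most $m\min\{1,(k^\beta R_j/u(i,j))^s\}$. Consider the nodes $j>i$ in a shell $r/2<u(i,j)\le r$. Those with $R_j>\rho$ are pairwise more than $\rho$ apart, so the $l$-th largest $R_j$ is at most $Cr/l$. The shell therefore contributes at most

$$m\sum_{l\ge1}\min\{1,(Ck^\beta/l)^s\}\le Ck^\beta.$$

The $O(L)$ shells between $e^{-L}/n$ and $e^{2L}/n$ contribute at most $C\varepsilon k$. By (5), they supply $k/2m$ choices with probability at most $e^{-ck}$.

Some node lies within $e^{-L}/n$ of $i$ with probability at most $Ce^{-L}$. The expected number of choices from beyond $\rho=e^{2L}/n$ is at most

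$$Ck^\alpha\rho^{1-s}\sum_{j>i}j^{-s}\le Ck^\alpha e^{-(s-1)L}.$$

Adding these bounds proves the upper bound in (i). The upper bound in (ii) holds because the degrees sum to at most $2mn$.

*Raising $\alpha$ up to $\alpha_c$* calls for lower bounds, which we prove together for all $\beta\le1$. Put $g(k)=k^{1-\beta}$ if $\beta<1$ and $g(k)=\log2k$ if $\beta=1$, so that $\sum_{j\le k}j^{-\beta}\le Cg(k)$. Let $L=Ag(k)$ for a large constant $A$, and suppose $n\ge e^{4L}$. It suffices to show that $P_n(k)\ge ce^{-3L}$. Note that $h_w\le k_w$, that reaches sum to at most $2mt$, and that a link raises a reach by at most 1.

For $s\le1$, take $N=\lceil ne^{-L}\rceil$. With probability at least $1/2$, the bounds of Lemma 2 hold at all times from $N$ on. On that event, (7) gives

$$\sum_{t=N}^{n-1}\sum_{w\le N}q_t(w)\ge cNL,$$

and each node contributes at most $CL$ to this sum. By (4), the nodes that stay below degree $k$ contribute at most $CNg(k)$ in expectation. For large $A$, the expected number of nodes reaching degree $k$ is therefore at least $cN$.

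For $s>1$ we need two lemmas. The first controls holes in the layout.

**Lemma 3.** *Let $s>1$, $b\ge1$ and $y\in S$. Let $R(x)$ be the separation of $x$ from the nearest of $t$ independent samples from $\mu$. Except with probability $C\exp(-b^c)$, for all $b'\ge b$,*

$$\int\min\{1,(b'R(x)/u(x,y))^s\}\,d\mu(x)\le Cb'/t.$$

*Proof.* By summing over shells, it suffices to show $\int_{B(y,r)}(tR)^s\,d\mu\le Cr$ for each $r=2^lb/t\le2$ with $l\ge0$. Put $N=rt$ and $\lambda=N^{1/(4s+4)}$.

Except with probability $e^{-cN}$, at least $cN$ samples fall in $B(y,\kappa r)$. Keep only the first $\lceil cN\rceil$ of these, which can only increase $R$. They are conditionally independent, and $\mathbb P(R(x)>\rho)\le e^{-c\rho t}$ for $x\in B(y,r)$ and $\rho\le r$. A union bound over a net gives $tR\le\lambda$ throughout $B(y,r)$, except with probability $CNe^{-c\lambda}$.

The integral of $\min(tR,\lambda)^s$ over $B(y,r)$ has mean at most $Cr$. Moving one sample changes it by at most $C\lambda^{s+1}/t$. By the bounded differences inequality [11], it exceeds its mean by $r$ with probability at most $e^{-c\sqrt N}$. Sum over $l$. ∎

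The second lemma says that a hub cannot be smothered by newcomers unless some nearby node becomes much larger than it.

**Lemma 4.** *Let $s>1$, $\beta\le1$ and $a=(2s+1)/(s-1)$. There is $\delta>0$ with the following property. Let $H\ge1$, $H'=2H^{1+\delta}$ and $\Lambda\ge2$. Suppose $h_v\ge H$ at time $\tau$, and call later nodes new. Fix $t\ge4\tau H^{a+1}$ and a set $Q\supseteq B(v,H^a/t)$.*

*Except with conditional probability $C/\Lambda$, if no node of $Q$ has reach above $H'$ at time $t$, then for every $\rho\in[H/t,H'/t]$:*

- *the new nodes of $Q$ in $B(v,\kappa\rho)$ have total reach at most $\Lambda^C\rho t$;*
- *the remaining new nodes of $Q$ create a field at most $(\Lambda^Ct)^s$ at $v$.*

*Proof.* By (3), except with probability $C/\Lambda$,

$$\sum_{w\text{ new}}\max\{u(v,w),1/t\}^{-s}\le\Lambda t^s.\tag{8}$$

This proves the lemma when $H$ is below any fixed power of $\Lambda$. It remains to treat large $H$, with failure probability $CH^{-c}$. Put $t_-=t/H^{a+1}$. Except with probability $C/H$, no new node enters $B(v,H^a/t)$ by time $t_-$.

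*Step 1: close neighbours stay small.* Let $b=H^{1/4}$, and consider a new node $w$ in $B(v,H^{1+2\delta}/t)$. Condition on its position. Apply Lemma 3 to the other new nodes, with centres $w$ and $v$, at the $O(\log H)$ times $2^it_-$. Except with probability $C\exp(-H^c)$, for all $t'\in[t_-,t]$,

$$p_{t'}(w)\le C\max(h_w,b)/t',\qquad q_{t'}(v)\le C/t'.$$

Apply Lemma 1(a), bounding the field below by the contribution of $v$ alone. While $h_w\le b$, it gives

$$p_{t'}(w)\le Cb\left(H^{2\delta}/t+(b/H)^{s-1}/t'\right).$$

The sum over $t_-\le t'\le tH^{-3\delta}$ is $o(b)$. By (5), $h_w\le b$ at time $tH^{-3\delta}$, except with probability $e^{-cb}$.

Split the remaining time into intervals of small fixed logarithmic length. By the first bound on $p_{t'}(w)$ and (5), $\max(h_w,b)$ at most doubles in each interval, except with probability $e^{-cb}$. Hence $h_w(t)\le2bH^{C\delta}$, with $C$ independent of $\delta$. Fix $\delta\le1/2$ so small that this is at most $H^{1/2}$. The expected number of such nodes $w$ is $O(H^2)$, so a union bound covers all of them.

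*Step 2: total reach is proportional to volume.* Let $r=2^iH/t\le H^a/t$ with $i\ge0$. The new nodes in $B(v,r)$ have reach at most $M_r$, where $M_r=H^{1/2}$ if $r\le H^{1+2\delta}/t$ and $M_r=H'$ otherwise. In both cases $M_r\le2rtH^{-\delta}$. We claim that their total reach $Y_r$ is at most $C_1rt$ for a constant $C_1$.

Their own links, together with those they receive from $B(v,\kappa r)$, number at most $C_1rt/2$ by Chernoff's bound. As long as $Y_r\le C_1rt$ and their reaches are at most $M_r$, their field at $x\notin B(v,\kappa r)$ is at most $(b_r/u(x,v))^s$, where

$$b_r=\kappa\,(M_r^{s-1}C_1rt)^{1/s}\le CrtH^{-c}.$$

The total field at $x$ is at least $R^{-s}$, where $R$ is the separation from the nearest new node. By (3) and $\mathbb ER^s\le Ct'^{-s}$, the expected number of links from such points during $[t_-,t]$ is at most $Cb_r\log H$. Markov's inequality proves the claim for all $O(\log H)$ radii, except with probability $CH^{-c}$.

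*Step 3: the field.* The new nodes in the shell $r/2<u\le r$ create at $v$ a field at most

$$M_r^{s-1}Y_r(2/r)^s\le Ct^s(M_r/rt)^{s-1}.$$

These terms sum to at most $Ct^s$. The new nodes of $Q$ beyond $H^a/2t$ create at most $(H')^s\sum u^{-s}$, whose mean is at most $CH^{2s}t^sH^{-a(s-1)}=Ct^s/H$. Markov's inequality completes the proof. ∎

We now grow a hub in stages. Put $K_0=k$ and $K_j=(K_{j-1}/2)^{1/(1+\delta)}$, up to the first $J$ with $K_J\le1$, and reset $K_J=1$. Before this reset, each step divides $\log K_j+\delta^{-1}\log2$ by $1+\delta$. Hence

$$g(K_{j-1})\le C(1+\delta)^{-j}g(k)\quad(1\le j\le J),\qquad\kappa^J\le Cg(k)^C.\tag{9}$$

Choose $z$ with law $\mu$, independently of the network, and define

$$n_J=\lceil ne^{-2L}\rceil,\qquad n_{j-1}=\lceil n_je^{L/j^2}\rceil,\qquad Q_j=B(z,\kappa^{J-j}L/n_J).$$

For large $A$ we have $n_0\le n$, and $Q_0$ has radius at most $e^L/n_J$. Let $E_j$ be the event that $Q_j$ contains a node of degree at least $K_j$ at time $n_j$. Then $E_J$ fails with probability at most $e^{-cL}$. With $\Lambda=\Lambda_0j^2$ for a large integer $\Lambda_0$, we claim

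$$\mathbb P(E_j\setminus E_{j-1})\le C/\Lambda+e^{-L}.\tag{10}$$

Put $W=L/j^2$ and $H=K_j^\beta$, so that $K_{j-1}^\beta\le H'$. By (9), once $A$ is large, $W$ exceeds any prescribed quantity of the form $C\Lambda^Cg(K_{j-1})$, uniformly in $j$. On $E_j$, let $v$ be a witnessing node. Call the first $n_j$ nodes *old*, and put $r_0=e^{-W/3}/n_j$.

The probability that some old node of $Q_{j-1}$ has $\Lambda$ other old nodes within $r_0$ is at most

$$Ce^{3L}(Ce^{-W/3})^\Lambda\le e^{-L}.$$

Exclude this event. The set $\mathcal O$ of old nodes in $B(v,r_0)$ then has at most $\Lambda$ members. By packing, $B(v,r)$ holds at most $C\Lambda r/r_0$ old nodes of $Q_{j-1}$ for each $r\ge r_0$.

Consider the times $t\in[n_je^{2W/3},n_{j-1})$, each weighted by $1/t$. They satisfy $\kappa H'/t\le r_0$ and the hypotheses of Lemma 4, with $\tau=n_j$ and $Q=Q_{j-1}$. Discard those at which some old node has $1/t<u(v,w)\le\kappa H'/t$. Such a node belongs to $\mathcal O$, so the discarded weight is at most $C\Lambda\log(\kappa H')\le W/12$.

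Suppose $E_{j-1}$ fails, and take a remaining time $t$. Let $\mathcal C$ be the old nodes in $B(v,1/t)$, let $h^*$ be their largest reach, and put $\rho=h^*/t$. The other nodes fall into three groups:

- The other old nodes of $Q_{j-1}$ lie outside $B(v,\kappa\rho)$. By the counts above, they create a field at most $C\Lambda t^s$ at $v$.
- The nodes outside $Q_{j-1}$ create at most $\kappa^sZ_t(z)$ at $v$, by (2). By (6), $Z_t(z)\le(\Lambda t)^s$ except with probability $C/\Lambda$.
- The new nodes of $Q_{j-1}$ are controlled by Lemma 4.

Lemma 1(b) with $y=\Lambda^Ct$ now gives $\sum_{w\in\mathcal O}q_t(w)\ge\Lambda^{-C}/t$, except with probability $C/\Lambda$. By Markov's inequality, the exceptional times have weight at most $W/12$, again except with probability $C/\Lambda$.

So the nodes of $\mathcal O$ accumulate $\sum_t\sum_wq_t(w)\ge\Lambda^{-C}W/7$ while their degrees are below $K_{j-1}$. By (4), the mean of this sum is at most $C\Lambda g(K_{j-1})$. The event therefore has probability at most $1/\Lambda$, which proves (10).

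Choosing first $\Lambda_0$ and then $A$ large gives $\mathbb P(E_0)\ge1/2$. Since $z$ is independent of the network, $\mathbb P(E_0)\le nP_n(k)\,Ce^L/n_J$. Hence $P_n(k)\ge ce^{-3L}$, and (i) and (ii) are proved.

*Raising $\alpha$ beyond $\alpha_c$* leads to gelation. Put $F_t=\Sigma_t^{1/\alpha_c}$. It suffices to find a constant $\gamma>0$ such that

$$\text{almost surely, }F_t\ge t^{1+\gamma}\text{ for all large }t.\tag{11}$$

Indeed, $Z_t\ge\Sigma_t$ everywhere, so (3) and its variants give $q_t(w)\le C\log t/F_t$. Under (11), for large $w$, the conditional probabilities of the first $j$ choices of $w$ sum to at most $C_jw^{-\gamma}\log w$. By (5) and Borel–Cantelli, only finitely many nodes are chosen $j$ times if $j\gamma>1$.

All other nodes have degree at most $mj$. A link goes to a node of such degree with probability $O(t^{-\gamma}\log t)$. By the ratio law, these nodes receive $O(1+\sum_{t\le n}t^{-\gamma}\log t)$ links, which is $o(n)$. The largest degree thus grows linearly, so (11) holds for every $\gamma<\beta-1$. Repeating the argument gives (iii).

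*Weak distance dependence:* Let $s\le1$ and $\alpha>1$. Fix $K$, and let $\theta_t$ be the probability, given the past, that a link goes to a node of degree at most $K$. Then $\theta_t\le\int\min\{1,K^\alpha Z_t^0/Z_t\}\,d\mu$.

Take $N\le t<N^2$. A node lies within $t^{-2}$ of $x$ with probability at most $C/t$, and the remaining part of $Z_t^0(x)$ has mean at most $Ct\ell_t$. With Lemma 2, this gives

$$Z_t^0(x)\le C(t/N)\sqrt{\log N}\,Z_N^0(x),$$

except with probability $C/\sqrt{\log N}$. By (7) and (4),

$$\mathbb E\sum_{N\le t<N^2}\frac{\theta_t}t\le C\sqrt{\log N}+\frac{CK^\alpha\sqrt{\log N}}N\,\mathbb E\sum_{w\le N}\sum_{t\ge N}q_t(w)\le C_K\sqrt{\log N}.$$

Summing over $N=2^{2^l}$ shows that $\sum_t\theta_t/(t\log t)<\infty$ almost surely. By Kronecker's lemma, $\sum_{t\le n}\theta_t/t=o(\log n)$.

Now consider $\Phi_t=\int\log Z_t\,d\mu\ge0$, a term of Jordan's Lyapunov function [6]. Let $\Delta k_w$ be the gain of node $w$ in the next step. Concavity of the logarithm gives

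$$\Phi_{t+1}-\Phi_t\ge\alpha\xi_t,\qquad\xi_t=\sum_wp_t(w)\frac{\Delta k_w}{k_w+m}\in[0,1].$$

We have $\sum_w(k_w-m)\le mt$, and at most $2mt/K$ nodes have degree above $K$. By Cauchy–Schwarz, the conditional mean of $\xi_t$ is

$$m\sum_w\frac{p_t(w)^2}{k_w+m}\ge\frac{m(1-\theta_t)^2}{\sum_{k_w>K}(k_w+m)}\ge\frac{1-2\theta_t}{t\,(1+4m/K)}.$$

The ratio law, with $K$ arbitrarily large, gives $\Phi_n\ge(\alpha-o(1))\log n$ almost surely.

For $0<\lambda<1$, subadditivity and Hölder's inequality give $\int Z_n^\lambda\,d\mu\le C_\lambda n^{1-\lambda}\Sigma_n^\lambda$. Jensen's inequality, with $\lambda$ close to 1, then gives $\Phi_n\le\log\Sigma_n+o(\log n)$. Thus $F_n=\Sigma_n\ge n^{\alpha-o(1)}$, which proves (11).

*Strong distance dependence:* Let $s>1$ and $\beta>1$. The idea is that, by (4), a hub must be held back by a large field, and that this field stops its neighbours from growing. Put $\eta=\min(1,\beta-1)/10$ and define

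$$F_t(v,r)^s=\sum_w\left(\frac{h_w}{\max\{r,u(v,w)\}}\right)^s,\qquad X(v,r;\tau,T)=\sum_{t=\tau}^T\left(\frac1{F_t(v,r)}+q_t(v)\right).$$

The smoothed field $F_t(v,r)$ is nondecreasing in $t$ and nonincreasing in $r$, with $F_t(v,1)=F_t$. It changes by at most a factor $\kappa$ when $v$ is moved within $B(v,r)$, and $Z_t\ge cF_t(v,r)^s$ on $B(v,\kappa r)$. We use three further facts, for large $K$.

**(F1)** If $r'\ge r$, then $F_t(v,r')\ge(r/r')F_t(v,r)$. Hence $X(v,r';\tau,T)\le(r'/r)X(v,r;\tau,T)$.

**(F2)** $F_t(v,r)\ge(t-\tau)/X(v,r;\tau,T)$ for $\tau\le t\le T+1$.

**(F3)** Let $k_v\ge K$ at time $\tau$. Let $w\in B(v,r)$ have degree at most $\log K$ at that time, or be born later. The probability that, for some $T$, both $X(v,r;\tau,T)\le K^{-2\eta}$ and $k_w(T+1)>2\log K$ is at most $K^{-c\log K}$.

The first two are immediate. For (F3), Lemma 1(a) bounds the sum of the conditional probabilities by $C(\log K)^\beta K^{-2\eta}$ while $k_w\le2\log K$. At least $(\log K)/m$ choices are needed, so (5) applies.

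Call $v$ a *$(K,r)$-hub* at time $\tau$, where $r\le1$, if:

- $k_v\ge K$ and $F_\tau(v,r)\ge\tau$;
- for each $\rho\le r$, the ball $B(v,\rho)$ holds at most $K^\eta(1+\rho\tau)$ other nodes, all of degree at most $\log K$.

**Lemma 5.** *Fix $A$ and let $K$ be large. If $v$ is a $(K,r)$-hub at time $\tau$ and $\tau\le T\le K^A/r$, then $X(v,r;\tau,T)\le K^{-6\eta}$, except with conditional probability $K^{-\eta/2}$.*

*Proof.* Except with probability $CK^{-\eta}\log^2K$, the following three statements hold.

First, $\sum_{t\ge\tau}q_t(v)\le K^{-9\eta}$, by (4) and Markov's inequality.

Second, $B(v,\rho)$ holds at most $2K^\eta(1+\rho t)$ other nodes for all $\rho\le r$ and $\tau\le t\le T$. For the new arrivals, it suffices to apply Markov's inequality at the $O(\log^2K)$ pairs $(\rho,t)=(2^{-i}r,2^{-i'}K^A/r)$ with $i,i'\ge0$ and $\rho t\ge1$.

Third, the event in (F3) occurs for no node of $B(v,r)$ born by time $T$. The expected number of these nodes is $O(K^{A+1})$.

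We now induct on $t$. Suppose $X(v,r;\tau,t-1)\le K^{-6\eta}$. Then the other nodes in $B(v,r)$ have degree at most $2\log K$ at time $t$. By monotonicity and (F2), $F_t(v,r)\ge\max(\tau,t-\tau)\ge t/2$.

Put $y=K^{2\eta}F_t(v,r)$ and $\rho=h_v/y$. Since $F_t(v,r)\ge h_v/r$, we have $\kappa\rho\le r$. Put

$$Y=C(\log K)^\beta K^\eta(1+\rho t).$$

Then $Y\le y\rho/2$, because $y\rho\ge K$ and $y\ge K^{2\eta}t/2$. The other nodes in $B(v,\kappa\rho)$ have total reach at most $Y$. Summing over shells, the rest of $B(v,r)$ creates a field at most $(Y/\rho)^s$ at $v$. The nodes beyond create at most $F_t(v,r)^s$.

Lemma 1(b) with $\mathcal C=\{v\}$ gives $1/F_t(v,r)\le CK^{2\eta}q_t(v)$. The same holds at all earlier times from $\tau$ on, so $X(v,r;\tau,t)\le CK^{-7\eta}\le K^{-6\eta}$. ∎

Two preliminary facts start the argument. First, the largest degree tends to infinity almost surely. Otherwise all degrees stay below some constant with positive probability. Then (8), for $v=1$ and large $\Lambda$, together with Lemma 1(b), gives $q_t(1)\ge c/t$ with probability bounded below. This contradicts (4).

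Second, almost surely, for all large $t$, the first $t$ nodes are pairwise more than $t^{-3}$ apart, and every ball of radius $\rho$ holds at most $C(\rho t+\log t)$ of them. This follows from union and Chernoff bounds at dyadic times. In particular, the counting condition for a hub is automatic when $\tau$ is bounded by a fixed power of $K$.

Fix a large $K$. Start at a deterministic time so late that, except with probability $1/K$, some node has degree at least $K$ and these layout properties hold from then on. Each use below of Lemma 5, (F3) or Markov's inequality fails with probability $O(K^{-\eta/2})$ for the current value of $K$. Each value is used a bounded number of times, and successive values are at least squared. The total failure probability thus tends to zero as the initial $K$ grows.

*Step 1: a hub of polynomial size.* A node $v$ of degree at least $K$ at time $t$ is a $(K,r)$-hub for $r=t^{-4}$. Put $T=K^{A_1}/r$. Lemma 5 and (F2) give $F_T(v,r)\ge T$.

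In the sum $\sum_w\max\{r,u(v,w)\}^{-s}$, the first $t$ nodes contribute at most $2r^{-s}$. By (3), the later ones contribute at most $K^{A_1+1}r^{-s}$, except with probability $C/K$. The largest degree $M$ at time $T$ therefore satisfies $3M^\alpha\ge K^{A_1(s-1)-1}$. Fix $A_1$ so that $M\ge K^8$.

We have passed from $(K,t)$ to $(K^8,t^4K^{A_1})$. This maps $\chi=\log t/\log K$ to $\chi/2+A_1/8$. After finitely many rounds, some node $v$ has degree at least $K$ at a time $t_0\le K^{A_1}$. Necessarily $K\le2mt_0$.

*Step 2: freezing the whole space.* Put $K(T)=T^{1/(2\beta)}$. Let $\mathcal D(N,T)$ be the event that $T\ge N^{6\beta/\eta}$, that $F_T\ge T$, and that every node born after $N$ has degree at most $\log K(T)$ at time $T$. Fix a large constant $A_2\ge6\beta/\eta$. We will use the following observation.

**(★)** Suppose a node $w$ has degree at least $K$ at time $N$, and $T=N^{A_2}$ is bounded by a fixed power of $K$. If $X(w,r;N,T)\le K^{-5\eta}$ for some $r\in[K^{-\eta},1]$, then $\mathcal D(N,T)$ holds, apart from a failure of (F3).

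Indeed, (F1) gives $X(w,1;N,T)\le K^{-4\eta}$. Now apply (F2) and (F3), noting that $K(T)\ge K^2$.

Put $r_j=K^{j\eta}t_0^{-3}$, and let $J$ be the first index with $r_J\ge K^{-\eta}$. Then $J\le3A_1/\eta$ and $r_J\le1$. Put $t_{j+1}=t_j^{A_2}$ and $T=t_{J+1}$. We try to establish, for $j=0,\dots,J$,

$$X(v,r_j;t_j,T)\le2^jK^{-6\eta}.\tag{12}$$

Lemma 5 gives this for $j=0$. Suppose it holds for some $j<J$. By (F1) and (F3), the nodes in $B(v,\kappa r_{j+1})$ born after $t_j$ have degree at most $2\log K$ through time $T$. Put $K'=t_j^{3/\eta}$. There are two cases.

In the first case, some node $v'\le t_j$ in $B(v,r_{j+1})$ has degree at least $K'$ at time $T$. Put $r'=t_j^{-3}=(K')^{-\eta}$. All other nodes in $B(v',r')$ were born after $t_j$ and lie in $B(v,\kappa r_{j+1})$. Their degrees are thus at most $2\log K\le\log K'$. Moreover,

$$F_T(v',r')\ge cF_T(v,r_{j+1})\ge cK^{-\eta}F_T(v,r_j)\ge T.$$

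So $v'$ is a $(K',r')$-hub at time $T$. Lemma 5 and (★) give $\mathcal D(T,T^{A_2})$.

In the second case there is no such node. For $t_{j+1}\le t\le T$, the nodes in $B(v,r_{j+1})$ then contribute to $F_t(v,r_j)^s$ at most

$$t_0^{3s}\left(t_j(K')^\alpha+t(2\log K)^\alpha\right)\le t^s,$$

provided $A_2$ is large. Since $F_t(v,r_j)\ge2t$ by (F2), we get $F_t(v,r_{j+1})\ge F_t(v,r_j)/2$. This proves (12) for $j+1$.

If the first case never occurs, (12) for $j=J$ and (★) give $\mathcal D(t_J,T)$. Either way, some $\mathcal D(N,t)$ holds with $N\ge t_0$.

*Step 3: permanence.* Suppose $\mathcal D(N,t)$ holds, and put $K=K(t)$ and $r=N^{-3}\ge K^{-\eta}$. The nodes born after $N$ contribute at most $t(\log K)^\alpha\le t^s/2$ to $F_t^s$. Hence one of the first $N$ nodes, say $v$, has reach at least $t/2N\ge\sqrt t$, and so degree at least $K$. This node is a $(K,r)$-hub.

Lemma 5 and (F1) give $X(v,1;t,t^2)\le K^{-5\eta}$. By (F3), the nodes born after $N$ have degree at most $2\log K=\log K(t^2)$ at time $t^2$. By (F2),

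$$F_{t'}\ge K^{5\eta}t'/2\qquad(2t\le t'\le t^2).$$

Thus $\mathcal D(N,t^2)$ holds, and we can repeat indefinitely. Monotonicity of $F_t$ fills the gaps between these time intervals. We obtain (11) with $\gamma=\eta/\beta$, which completes the proof of the theorem. ∎

*Varying $\sigma$* at fixed $\alpha>1$ carries the network through all three phases. It gels for $\sigma<\alpha D_f$, has a polynomial tail at $\sigma=\alpha D_f$, and is stretched exponential beyond. For example, $(\alpha,\sigma,D_f)=(1.5,3,1.5)$ lies in the gelation region of [1], yet its tail is $\exp(-\Theta(k^{1/4}))$. In one dimension, the theorem proves the boundary $\alpha=\sigma$ observed in [9], and puts its corner at $\sigma=1$ rather than $0.5$.

*Varying $D_f$* at the Internet's values $\alpha=\sigma=1$ preserves a polynomial tail for all $D_f\ge1$. For $D_f<1$ the tail is stretched exponential with exponent $1-D_f$. The measured point lies on the critical surface, but so do all nearby points with $\alpha=1$.

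In summary, the three exponents $(\alpha,\sigma,D_f)$ affect the phase only through $\beta$, on every layout that satisfies (1). The critical surface consists of two sheets, $\alpha=1$ for $\sigma\le D_f$ and $\alpha=\sigma/D_f$ for $\sigma\ge D_f$. The main new results are the polynomial tail on the second sheet, the absence of gelation beneath it, and almost sure gelation above both sheets.

The theorem leaves several questions open. On the critical surface it gives two polynomial bounds rather than an exact degree exponent, which can depend on the layout even for $\alpha=1$ [6,8]. Parts (i) and (ii) concern the expected degree distribution, and we do not prove that it converges. Part (iii) does not say how many hubs share the links. Multifractal population densities, for which (1) fails, are not covered.
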